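\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\fg}{\mathfrak{g}}

\title{The area of the planar Wiener sausage beyond all orders}
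\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Gall proved that the area of the $\gep$-neighborhood of a planar Brownian path has an asymptotic expansion in powers of $1/h$, where $h=\log(1/\gep)+O(1)$. The coefficients $T_k$ are the renormalized self-intersection local times. We determine the behavior of this expansion at large order, for a path stopped at an independent exponential time. We find the $L^2$ norm of the remainder up to constants, uniformly in $\gep$ and in the number of terms. It is smallest after about $h$ terms, and is then of order $\gep h^{-1/4}$. Once rescaled, this optimal remainder converges in law to a Gaussian variable with a random variance, which is an explicit mixture of Brownian multiplicative chaoses. A similar limit theorem holds for $T_k$ as $k\to\infty$. It follows that the series is almost surely divergent and not Borel summable.
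\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(B_t)_{t\ge0}$ be a standard Brownian motion in $\R^2$ started from the origin. Let $\zeta$ be an independent exponential variable with mean $2$ (other means reduce to this one by scaling). The \textit{Wiener sausage} of radius $\gep$ is the set
\[
S_\gep:=\Big\{x\in\R^2 \ :\ \min_{t\le\zeta}|B_t-x|\le\gep\Big\}.
\]
Its area $|S_\gep|$ is equivalent to $\pi\zeta/\log(1/\gep)$ when $\gep\to0$, and this is the first term of a complete asymptotic series in powers of $1/\log(1/\gep)$. The expansion parameter decays so slowly that no fixed number of terms can give the area up to a power of $\gep$. In this paper we let the number of terms grow. We start with the definition of the coefficients.

\subsection{Renormalized self-intersection local times}

\subsubsection*{Local times on circles}
Let $I_n$ and $K_n$ be the modified Bessel functions and set $K(x):=K_0(|x|)$. Brownian motion killed at time $\zeta$ has Green function $K/\pi$. The local time on the circle of center $x$ and radius $r$ is
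\[
\ell_{x,r}:=\lim_{t\to0}\frac1{4rt}\int_0^\zeta\ind_{\{||B_s-x|-r|\le t\}}\,\dd s .
\]
We use a jointly continuous version (see \cite[Proposition 1.1]{Jego}). For a path started on the circle, $\ell_{x,r}$ is an exponential variable with mean
\[
h_r:=I_0(r)K_0(r)=\log(r_*/r)+O(r^2|\log r|),\qquad r_*:=2e^{-\gamma_{\mathrm{Euler}}}>1 .
\]

\subsubsection*{Renormalized powers}
Define polynomials $\Lambda_k$ by
\begin{equation}\label{genfun}
\sum_{k\ge0}\lambda^k\Lambda_k(v,h)=\exp\Big(\frac{\lambda v}{1+\lambda h}\Big),
\quad\text{so that}\quad
\Lambda_k(v,h)=\sum_{j=1}^k\binom{k-1}{j-1}(-h)^{k-j}\frac{v^j}{j!}\ \text{ for } k\ge1.
\end{equation}
For $k\ge1$ we set
\begin{equation}\label{defT}
T^r_k(x):=\Lambda_k(\ell_{x,r},h_r),\qquad T^r_k:=\int_{\R^2}T^r_k(x)\,\dd x,\qquad T_k:=\lim_{r\to0}T^r_k .
\end{equation}
The limit exists in $L^2$ (see \cite{Dynkin} and \cite[Chapter X]{LG92}, or Section \ref{removing} below). Up to a factor $\pi^k$, it is the renormalized $k$-fold self-intersection local time of the path. In particular $T_1=\pi\zeta$.

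\subsection{Le Gall's expansion}

For $N\ge1$ we consider the remainder
\begin{equation}\label{defR}
R_N(\gep):=|S_\gep|-\sum_{k=1}^N(-1)^{k-1}\frac{T_k}{h_\gep^{k}} .
\end{equation}

\subsubsection*{Earlier results}
The mean area of the sausage was studied by Spitzer \cite{Spitzer}. Le Gall identified the fluctuations in terms of $T_2$ in \cite{LG88}. In \cite{LG90} (see also \cite[Chapter XI]{LG92}) he proved that for every \textit{fixed} $N$
\begin{equation}\label{legall}
\lim_{\gep\to0}h_\gep^NR_N(\gep)=0\quad\text{in } L^2 .
\end{equation}
His results also cover deterministic times and sausages built from other compact sets. Bass and Rosen \cite{BR} obtained a corresponding expansion for the range of a random walk, and Baccara and Ishak \cite{BI} recently studied the random walk sausage. Lupu \cite{Lupu} found an expansion of the same type for first passage sets of the Gaussian free field. All these statements concern a fixed number of terms.

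\subsubsection*{The present contribution}
The convergence \eqref{legall} leaves three questions open. Does the series converge, or can it be summed by Borel's method? How accurately can its partial sums approximate the area? What is the error made of? To our knowledge none of them had been answered, and we answer all three.

The series diverges and is not Borel summable. Its best partial sum has an error of exact order $\gep|\log\gep|^{-1/4}$, to be compared with $o(|\log\gep|^{-N})$ in \eqref{legall}. This error is asymptotically Gaussian given the path, and its variance comes from the thick points of the path. We treat only the sausage built from a disc and stopped at an exponential time.

\section{Main results}

\subsection{The size of the remainder}

We write $a\asymp b$ when $a/b$ is bounded above and below by positive constants.

\begin{theorem}\label{thmL2}
There exists $\gep_0>0$ such that, uniformly in $\gep\in(0,\gep_0)$ and $N\ge1$, and with $h=h_\gep$,
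\begin{equation}\label{uniform}
\E\big[R_N(\gep)^2\big]^{1/2}\asymp\frac{N!\,N^{1/4}}{h^N(h+N)} .
\end{equation}
If $N=h+o(\sqrt h)$ when $\gep\to0$, then
\begin{equation}\label{optimal}
\E\big[R_N(\gep)^2\big]\sim\min_{n\ge1}\E\big[R_n(\gep)^2\big]\sim4\pi^{5/2}\,\frac{\gep^2}{\sqrt h}.
\end{equation}
\end{theorem}

\subsection{The law of the remainder}

The description of the limit requires two definitions.

\subsubsection*{Brownian multiplicative chaos}
A point $x$ is $a$-thick at scale $r$ if $\ell_{x,r}\ge ah_r^2$. We set
\begin{equation}\label{defMr}
\cM^r_a:=h_re^{ah_r}\,\big|\{x\ :\ \ell_{x,r}\ge ah_r^2\}\big| .
\end{equation}
Measures carried by thick points were constructed by Bass, Burdzy and Khoshnevisan \cite{BBK} for $a<1/2$, and by A\"id\'ekon, Hu and Shi \cite{AHS} and Jego \cite{Jego} for $a<2$. The next statement is Jego's theorem. It is proved in \cite{Jego} for a path stopped when it leaves a domain, and we transfer it to our setting in Appendix \ref{appJego}.

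\begin{theorema}\label{thmJego}
For every $a\in(0,2)$, $\cM_a^r$ converges in $L^1$ when $r\to0$. The limit $\cM_a$ is almost surely positive and $\E[\cM_a]=2\pi$.
\end{theorema}

Since $\E[\cM_a^r]=2\pi$ for all $a,r>0$ (see \eqref{onepoint}), the convergence also holds in $L^1(\dd a\otimes\PP)$ on $(0,2)$. This gives a jointly measurable version of $\cM_a$, which we use from now on.

\subsubsection*{Stable convergence}
Let $V\ge0$ be a function of the path $(B_t)_{t\le\zeta}$, and let $\cN$ denote an independent standard Gaussian variable. We write $Y_k\Rightarrow\sqrt V\cN$ if, for every $\xi\in\R$ and every bounded measurable function $\Phi$ of the path,
\[
\lim_{k\to\infty}\E\big[\Phi e^{i\xi Y_k}\big]=\E\big[\Phi e^{-\xi^2V/2}\big].
\]
This is convergence in law, jointly with the path.

\subsubsection*{The result}

\begin{theorem}\label{thmCLT}
If $N=h_\gep+o(\sqrt{h_\gep})$, then when $\gep\to0$
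\[
\frac{|\log\gep|^{1/4}}{\gep}\,R_N(\gep)\ \Rightarrow\ \bigg(2\sqrt\pi\int_0^2\frac{\cM_a}{\sqrt{a(4-a)}}\,\dd a\bigg)^{1/2}\cN .
\]
\end{theorem}

\begin{rem}
The limit has variance $2\pi^{5/2}$, which is one half of the constant in \eqref{optimal}. The proof shows that the other half comes from thicknesses $a\in(2,4)$. These contribute to the second moment, but a typical path has no such points.
\end{rem}

\subsection{The coefficients of large order}

Theorem \ref{thmCLT} is deduced from a limit theorem for the coefficients. We set
\begin{equation}\label{defs}
s_k^2:=\int_{\R^2}K(z)^{2k-1}\dd z\ \sim\ \sqrt\pi\,r_*^2\,\sqrt k\,(k-1)!^2\qquad(k\to\infty).
\end{equation}
One has $\E[T_k^2]=4\pi s_k^2$ (see \eqref{covT}).

\begin{theorem}\label{thmT}
For every real polynomial $f(z)=\sum_{j=0}^Jf_jz^j$ we have, when $k\to\infty$,
\[
\sum_{j=0}^Jf_j\frac{T_{k+j}}{s_{k+j}}\Rightarrow\sqrt{V(f)}\,\cN,\qquad
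V(f):=\frac1\pi\int_{\pi/2}^{\pi}\big|(1+e^{i\theta})f(e^{i\theta})\big|^2\cM_{2+2\cos\theta}\,\dd\theta .
\]
In particular $T_k/s_k\Rightarrow\sqrt{V(1)}\,\cN$, with $V(1)=\frac1\pi\int_0^2\sqrt{a/(4-a)}\,\cM_a\,\dd a$.
\end{theorem}

Our last result concerns the Borel transform
\[
\cB(a):=\sum_{k\ge1}\frac{T_k}{(k-1)!}\,a^{k-1}.
\]
The series in \eqref{defR} is the formal expansion of $\int_0^\infty e^{-ah}\cB(-a)\,\dd a$. It is Borel summable only if $\cB$ extends analytically along the negative half-line.

\begin{theorem}\label{thmBorel}
The following hold almost surely.
\begin{itemize}
\item[(i)] The radius of convergence of $\cB$ is $1$, and every point of $\{|a|=1,\ \mathrm{Re}\,a\le0\}$ is singular. Hence Le Gall's series diverges for every $\gep$ and is not Borel summable.
\item[(ii)] We have $\cB(a)=\cM_a$ for almost every $a\in(0,1)$.
\end{itemize}
\end{theorem}

\begin{rem}
Part (ii) is the counterpart, for a single path, of an expansion proved by Jego, Lupu and Qian for loop soups \cite[Theorem 9.2]{JLQ}. Sharp bounds on the growth of the Taylor coefficients of Gaussian multiplicative chaos are given in \cite{Jego26}.

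Part (ii) allows us to view $\cB$ as a chaos with complex thickness. For complex Gaussian multiplicative chaos, white noise limits whose intensity is a real chaos were obtained in \cite{LRV,Lac22,Lac23}. We use the scheme of proof of \cite{Lac22,Lac23}: the limit theorem is reduced to a law of large numbers for a conditional variance, and this variance is compared with a positive chaos. Our conditioning is on the path outside a grid of squares, as in \cite{AHS}.
\end{rem}

\section{Correlations of the regularized fields}\label{tools}

\subsection{The stationary measure}

Let $\PP_z$ be the law of the killed path started from $z$, and consider the $\sigma$-finite measure $\Q:=\frac1{2\pi}\int_{\R^2}\PP_z\,\dd z$. If $F(x)$ and $F'(x)$ are functions of the path translated by $-x$, then
\begin{equation}\label{transport}
\E\Big[\int F\Big]=2\pi\,\Q[F(0)],\qquad \E\Big[\int F\int F'\Big]=2\pi\int_{\R^2}\Q[F(0)F'(z)]\,\dd z .
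\end{equation}
Take two circles, with uniform probability measures $\sigma_1,\sigma_2$ and local times $\ell_1,\ell_2$. On $L^2(\sigma_1)\oplus L^2(\sigma_2)$, let $\mathsf K$ be the operator with kernel $K(y-y')$, and let $\bb$ be the multiplication by $\beta_j$ on the $j$-th summand. Since $\int K=2\pi$, Kac's moment formula (see \cite{FP}) gives, for small $\beta_1,\beta_2\in\mathbb C$,
\begin{equation}\label{kac}
\Q\big[e^{\beta_1\ell_1+\beta_2\ell_2}-1\big]=\big\langle1,(\bb^{-1}-\mathsf K)^{-1}1\big\rangle .
\end{equation}
Throughout, $(\bb^{-1}-\mathsf K)^{-1}$ stands for $\bb(1-\mathsf K\bb)^{-1}$. We set $u_{x,r}:=\ell_{x,r}/h_r$. Given that it is positive, this variable is standard exponential, whatever the starting point. As $\Q[\ell_{x,r}]=1$, we have
\begin{equation}\label{onepoint}
\Q\big[F(u_{x,r})\ind_{\{u_{x,r}>0\}}\big]=\frac1{h_r}\int_0^\infty F(u)e^{-u}\dd u .
\end{equation}

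\subsection{A few classical estimates}

Let $P_k:=(-1)^kL_k$, where $L_k$ is the Laguerre polynomial. These polynomials are orthonormal for $e^{-u}\dd u$. We use the following facts from \cite[Sections 5.1, 7.21 and 8.22]{Szego}:
\begin{gather}
\Lambda_k(v,h)=h^k(P_k+P_{k-1})(v/h),\qquad |P_k(u)|\le e^{u/2}\ \text{ for } u\ge0,\label{lag1}\\
uP_k=(k+1)P_{k+1}+(2k+1)P_k+kP_{k-1},\qquad uP_k'=k(P_k+P_{k-1}),\label{lag2}\\
|P_k(u)|\le Ck^{-1/2}e^{u/2}\quad\text{if $u/k$ stays in a compact subset of $(0,4)$}.\label{lag3}
\end{gather}
In particular
\begin{equation}\label{normT}
\Q[T_k^r(x)^2]=2h_r^{2k-1}.
\end{equation}

The image of Lebesgue measure under $K$ has a density equivalent to $2\pi r_*^2e^{-2g}$ when $g\to\infty$. Comparison with the Gamma distribution gives $\int K^n\sim\pi r_*^2\,n!\,2^{-n}$, and hence \eqref{defs}. It also shows that, under the probability proportional to $K(z)^n\dd z$, the variable $K-n/2$ has an $L^2$ norm of order $\sqrt n$. Finally, for $n=2k+O(1)$ and $0\le t\le k/2$,
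\begin{equation}\label{tails}
\int_{\{|K-k|\ge t\}}K(z)^n\dd z+\sup_{g>0,\,|g-k|\ge t}e^{-2g}g^n\le Ck^Cs_k^2e^{-ct^2/k}.
\end{equation}

\subsection{The two-point function}

Set $\mathbb D_r:=\{\lambda\in\mathbb C: |\lambda|<1/h_r\}\cup\{-1/h_r\}$. For $|\lambda|<1/h_r$ we define, with convergence in $L^2(\Q)$,
\[
\cT_{x,r}(\lambda):=\sum_{k\ge1}\lambda^kT_k^r(x)=\exp\Big(\frac{\lambda\ell_{x,r}}{1+\lambda h_r}\Big)-1 .
\]
When $\lambda$ decreases to $-1/h_r$, this converges in $L^2(\Q)$ to $\cT_{x,r}(-1/h_r):=-\ind_{\{\ell_{x,r}>0\}}$. Thus the sausage and the coefficients of its expansion are encoded by the same function.

Given two points at distance $d=|x-y|$, we set $g:=K_0(d)$, $\varpi:=d^{-1}e^{-d/4}$, $\ind:=(1,1)^T$ and
\[
\Xi(\lambda,\mu):=\Q[\cT_{x,r}(\lambda)\cT_{y,r'}(\mu)],\qquad
A:=\begin{pmatrix}1/\lambda&-g\\-g&1/\mu\end{pmatrix}.
\]
We compare $\Xi$ with
\[
\Xi_0(\lambda,\mu):=\ind^TA^{-1}\ind-\lambda-\mu=\frac{\lambda\mu g(2+\lambda g+\mu g)}{1-\lambda\mu g^2}=\sum_{k,l\ge1}\lambda^k\mu^l\,\Gamma_{k,l}(g).
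\]
Here $\Gamma_{k,k}(g)=2g^{2k-1}$, $\Gamma_{k,l}(g)=g^{k+l-1}$ if $|k-l|=1$, and $\Gamma_{k,l}=0$ otherwise. The point of the next lemma, proved in Appendix \ref{apptwo}, is that the error is of \textit{second} order in $r/d$.

\begin{lemma}\label{twocircles}
There exist $C_0,r_0>0$ with the following properties. If $r'\le r\le r_0$ and $d\ge C_0r$, then $g\le h_r-1$, so that $\|A^{-1}\|\le1$ when $|\lambda|,|\mu|\le1/h_r$. Moreover:
\begin{itemize}
\item[(i)] For $\lambda\in\mathbb D_r$ and $\mu\in\mathbb D_{r'}$, we have $|\Xi-\Xi_0|\le Cr^2\varpi^2|A^{-1}\ind|^2$.
\item[(ii)] For $\lambda\in\mathbb D_r$ there is a holomorphic function $\Xi_*(\lambda,\cdot)$ on $\{|\mu|\le1/h_r\}$, which does not depend on $r'$, such that $|\Xi_*-\Xi_0|\le Cr^2\varpi^2|A^{-1}\ind|^2$ on this disc and $|\Xi-\Xi_*|\le Cr'\varpi$ for $\mu\in\mathbb D_{r'}$.
\end{itemize}
\end{lemma}

\subsection{Removing the regularization}\label{removing}

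Lemma \ref{twocircles}(i) and Cauchy's formula give, for $|z|\ge C_0r$,
\[
\big|\Q[T_k^r(0)T_l^{r'}(z)]-\Gamma_{k,l}(K(z))\big|\le Cr^2\varpi^2h_r^kh_{r'}^l .
\]
The integral of $\varpi^2$ over this region is at most $Ch_r$. For $|z|<C_0r$ we use \eqref{normT} and the Cauchy--Schwarz inequality. We obtain that $\Q[T_k^r(0)T_l^r(\cdot)]$ converges to $\Gamma_{k,l}(K(\cdot))$ in $L^1(\R^2)$. For $\Delta:=T_k^r-T_k^{r'}$ the terms $\Gamma_{k,k}$ cancel, and
\begin{equation}\label{increment}
\int_{\R^2}\big|\Q[\Delta(0)\Delta(z)]\big|\,\dd z\le Cr^2h_{r'}^{2k+1}.
\end{equation}
We apply this with $r'\in[r/e,r]$ and sum over the radii $re^{-j}$. By \eqref{transport}, the limit in \eqref{defT} exists, and
\begin{equation}\label{covT}
\E[T_kT_l]=2\pi\int\Gamma_{k,l}(K(z))\,\dd z,\qquad
\|T_k-T_k^r\|_2\le e_k(r):=C\int_{h_r}^\infty e^{-t}(t+2)^{k+1}\dd t .
\end{equation}
In the same way, for a bounded Borel set $F$, the integral $T_k^r(F):=\int_FT_k^r(x)\dd x$ converges in $L^2(\Q)$ to a limit $T_k(F)$, and
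\begin{equation}\label{covF}
\Q[T_k(F)T_l(F')]=\int_F\int_{F'}\Gamma_{k,l}(K(x-y))\,\dd y\,\dd x,\qquad
\Q\big[(T_k-T_k^r)(F)^2\big]\le|F|\,e_k(r)^2 .
\end{equation}
The covariance formulas are classical \cite{Dynkin,LG92}. What we need is that the constant in $e_k(r)$ does not depend on $k$.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{secL2} contains the proof of Theorem \ref{thmL2}. It also shows that consecutive remainders are almost orthogonal.
\item Section \ref{secT} contains the proof of Theorem \ref{thmT}, and can be read independently of Section \ref{secL2}.
\item In Section \ref{secend} we deduce Theorems \ref{thmCLT} and \ref{thmBorel}.
\item Lemma \ref{twocircles} and Theorem \ref{thmJego} are proved in Appendix \ref{app}.
\end{itemize}

\subsubsection*{Conventions for constants}
The letters $c$ and $C$ denote positive constants which may change between lines. They never depend on $k$, $N$, the radii or the positions of the points. In Section \ref{secT} they may depend on $f$ and on a small parameter $\eta$, and we write $C_\star$ for those which do not depend on $\eta$.

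\section{Proof of Theorem \ref{thmL2}}\label{secL2}

\subsection{Reduction to a covariance estimate}

We write $h:=h_\gep$, $q=q(z):=K(z)/h$ and $I(x):=\ind_{\{\ell_{x,\gep}>0\}}$. Let $\tilde R_n$ be defined as $R_n(\gep)$, with $\int I$ in place of $|S_\gep|$. For a given $x$, almost surely, $I(x)\ne\ind_{S_\gep}(x)$ only if the whole path lies within distance $\gep$ of $x$. Hence
\begin{equation}\label{Rtilde}
|R_n(\gep)-\tilde R_n|\le\pi\gep^2 .
\end{equation}
We set
\[
\cJ_n:=\frac{4\pi}h\int_{\R^2}\frac{q^{2n}(q\wedge1)}{1+q}\,\dd z,\qquad
\mathcal E_n:=\frac{\gep^2\log(n+1)}h+\gep\sqrt{\cJ_n/h}.
\]

\begin{proposition}\label{propcov}
For $\gep$ small and $1\le n<m$,
\[
\big|\E[\tilde R_n^2]-\cJ_n\big|\le C\mathcal E_n,\qquad
\big|\E[\tilde R_n\tilde R_m]\big|\le\frac Ch\int_{\R^2}(q^{2n}+q^{2m})|1-q|\,\dd z+C(\mathcal E_n+\mathcal E_m).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmL2}]
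We have $\cJ_n\asymp h^{-2n}\int K^{2n+1}(h+K)^{-2}$. Under the probability proportional to $K^{2n+1}\dd z$, the means of $K$ and $K^{-2}$ are of order $n$ and $n^{-2}$. The mean of $(h+K)^{-2}$ is therefore of order $(h+n)^{-2}$, the lower bound being Jensen's inequality. With \eqref{defs} and Stirling's formula this yields
\begin{equation}\label{Jorder}
\cJ_n\asymp\frac{n!^2\sqrt n}{h^{2n}(h+n)^2}\asymp\frac{\gep^2n^{3/2}}{(h+n)^2}\,e^{2h\phi(n/h)},\qquad\phi(x):=x\log x-x+1 .
\end{equation}
The right-hand side is at least $c\gep^2h^{-1/2}$ for $n\in[h/2,2h]$, and at least $c\gep^2e^{c(h+n)}$ for other $n$. Thus $\mathcal E_n=o(\cJ_n)$ and $\gep^4=o(\cJ_n)$, uniformly in $n$. By Proposition \ref{propcov} and \eqref{Rtilde}, $\E[R_n(\gep)^2]\sim\cJ_n$ uniformly in $n$, which proves \eqref{uniform}.

By \eqref{Jorder} the minimum of $\cJ_n$ is attained for $n=h+O(\sqrt h)$. For such $n$, $q-1$ has an $L^2$ norm of order $h^{-1/2}$ under the probabilities proportional to $q^{2n}\dd z$ and $q^{2n+1}\dd z$. Therefore
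\begin{equation}\label{deftau}
\cJ_n\sim2\pi\tau_n^2,\qquad\text{where}\qquad\tau_n^2:=\frac{s_{n+1}^2}{h^{2n+2}}\sim2\pi^{3/2}\frac{\gep^2}{\sqrt h}\,e^{(n-h)^2/h}.
\end{equation}
This proves \eqref{optimal}.
\end{proof}

The last argument, applied to the second estimate of Proposition \ref{propcov}, also shows that for $N=h+o(\sqrt h)$ and fixed $i,j$
\begin{equation}\label{orthogonal}
\E[R_{N+i}(\gep)R_{N+j}(\gep)]=2\pi\tau_N^2\big(\ind_{\{i=j\}}+o(1)\big).
\end{equation}

\subsection{Proof of Proposition \ref{propcov}}

Let $n\le m$. We expand $\tilde R_n\tilde R_m$ into four products. By \eqref{transport}, the expectation of each is $2\pi$ times an integral over $z\in\R^2$; for the terms involving $T_l$ we first use $T_l^{r'}$ and then let $r'\to0$. We split these integrals according to whether $z$ belongs to $D:=\{|z|<C_0\gep\}$.

\subsubsection*{Step 1: Outside $D$}
Here $0<q<1$. For $\lambda=-1/h$ and $\mu=\xi/h$ with $|\xi|\le1$, we have
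\[
A^{-1}\ind=\frac1{h(1+\xi q^2)}\binom{-(1+\xi q)}{\xi(1-q)} .
\]
Since $|1+\xi q^2|\ge1-q$, it follows that $|A^{-1}\ind|\le3/h$. By Lemma \ref{twocircles}(i),
\[
\Q[I(0)I(z)]=\Xi_0(-1/h,-1/h)+O(\gep^2\varpi^2h^{-2}).
\]
By Lemma \ref{twocircles}(ii) and Cauchy's formula, $-\Q[I(0)T_l^{r'}(z)]$ differs from the coefficient of $\mu^l$ in $\Xi_*(-1/h,\mu)$ by at most $Cr'h_{r'}^l\varpi$. This error tends to zero in $L^1(\dd z)$. The function $(\Xi_*-\Xi_0)(-1/h,\cdot)$ is bounded by $C\gep^2\varpi^2h^{-2}$ on $\{|\mu|\le1/h\}$. Its Taylor polynomial of degree $n$ is therefore bounded there by $C\gep^2\varpi^2h^{-2}\log(n+1)$, by the usual estimate on the Dirichlet kernel.

Adding the four products, the integrand is thus
\[
\sum_{k>n}\sum_{l>m}(-h)^{-k-l}\,\Gamma_{k,l}(K(z))+O\big(\gep^2\varpi^2h^{-2}\log(m+1)\big).
\]
The error integrates to $O(\gep^2h^{-1}\log(m+1))$. The double sum is geometric, and equals
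\[
\frac2h\,\frac{q^{2n+1}}{1+q}\quad\text{if } n=m,\qquad\qquad-\frac{q^{2m}}h\,\frac{1-q}{1+q}\quad\text{if } n<m .
\]

\subsubsection*{Step 2: Inside $D$}
By \eqref{onepoint} we have $\Q[I(0)I(z)]\le1/h$, so this product contributes $O(\gep^2/h)$. The product of the two partial sums has integrand $\sum_{k\le n}\sum_{l\le m}(-h)^{-k-l}\Gamma_{k,l}(K(z))$, which equals
\begin{equation}\label{near}
\frac2h\,\frac{q+q^{2n}}{1+q}\quad\text{if } n=m,\qquad\qquad\frac1h\,\frac{2q+q^{2n}(1-q)}{1+q}\quad\text{if } n<m .
\end{equation}
The first expression is $\frac2h\frac{q^{2n}(q\wedge1)}{1+q}+O(1/h)$. The second is bounded by $\frac1h(2+q^{2n}|1-q|)$.

It remains to bound the mixed products. Set $\Sigma_n:=\sum_{l\le n}(-h)^{-l}T_l(D)$. By \eqref{covF} and \eqref{near}, $\Q[\Sigma_n^2]\le C\gep^2(\gep^2/h+\cJ_n)$. Hence
\[
|\Q[I(0)\Sigma_n]|\le h^{-1/2}\,\Q[\Sigma_n^2]^{1/2}\le C\mathcal E_n ,
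\]
and likewise with $m$. Together with Step 1 this proves both estimates.\qed

\section{Proof of Theorem \ref{thmT}}\label{secT}

We fix $f$ and set $X:=\sum_jf_jT_{k+j}/s_{k+j}$. We define $X^r(x)$, $X^r(F)$ and $X(F)$ by the same linear combination. We also fix $\eta\in(0,1/10)$, and take $k$ large depending on $\eta$.

By \eqref{covT} and \eqref{tails}, the variance of $X$ comes from pairs of points whose distance belongs to
\[
\cD:=\{\rho>0\ :\ |K_0(\rho)-k|\le k^{3/5}\}.
\]
We use a larger scale for the conditioning and a smaller one for the regularization:
\[
\delta:=\exp(-k+k^{9/10}),\qquad r:=\exp(-k-k^{3/5}).
\]
With this choice, \eqref{covF} and Gamma tail bounds give
\begin{equation}\label{regerror}
\Q\big[(X-X^r)(F)^2\big]\le C|F|\exp(-ck^{1/5}).
\end{equation}

\subsection{Reduction to a statement on conditional variances}\label{reduction}

Let $U:=(0,\delta)^2$. Let $U'$ and $U''$ be the closed concentric squares at distance $\eta\delta$ and $2\eta\delta$ from $\partial U$. Take $Z$ uniform in $U$ and independent of the path. For $n\in\mathbb Z^2$, let $U_n,U'_n,U''_n$ be the translates of these squares by $Z+\delta n$, and let $U_{n_0}$ be the square containing the origin. For a nonnegative function $\Psi$ of the path,
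\begin{equation}\label{grid}
\E\Big[\sum_{n}\Psi(B-Z-\delta n)\Big]=\frac{2\pi}{\delta^2}\,\Q[\Psi].
\end{equation}
The same holds for the sum over $n\neq n_0$, with $\Q$ replaced by its restriction $\Q^*$ to $\{B_0\notin U\}$. \textit{From now on, sums over $n$ exclude $n_0$ unless otherwise stated.}

An \textit{excursion} starts when the path is in some $U'_n$. It ends when the path leaves $U_n$ or is killed; in the latter case its endpoint is a cemetery state $\dagger$. The next excursion starts at the next visit to one of the squares $U'_{n'}$. There are finitely many excursions. Let $\cG$ be the $\sigma$-algebra generated by $Z$, the endpoints of the excursions, and the portions of path between them, each parametrized from time zero.

By the strong Markov property, given $\cG$, the excursions are independent killed Brownian paths conditioned on their endpoints. Hence the variables $X_n:=X(U''_n)$ are independent given $\cG$. We set $\bar X_n:=\E[X_n\,|\,\cG]$.

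We note that for every integrable function $\Phi$ of the path
\begin{equation}\label{generate}
\lim_{k\to\infty}\E[\Phi\,|\,\cG]=\Phi\quad\text{in } L^1 .
\end{equation}
Indeed, $\cG$ determines the path up to an error $\sqrt2\delta$ in the uniform distance modulo reparametrization. This gives \eqref{generate} when $\Phi$ is bounded and Lipschitz for that distance. Such functions are dense in $L^1$, because the parametrization is almost surely a function of the curve: by the law of large numbers, elapsed time is the limit as $t\to0$ of $t^2/2$ times the number of successive displacements of size $t$.

We call a sequence $Y_k$ \textit{$\eta$-small} if $\limsup_k\E[|Y_k|\wedge1]\le C_\star\eta$.

\begin{proposition}\label{propvar}
The following hold.
\begin{itemize}
\item[(i)] We have $\limsup_k\E\big[(X-\sum_n(X_n-\bar X_n))^2\big]\le C_\star\eta$ and $\lim_k\E\big[\sum_n\bar X_n^2\big]=0$.
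\item[(ii)] The difference $\sum_n\E[X_n^2\,|\,\cG]-V(f)$ is $\eta$-small.
\item[(iii)] There are variables $\tilde X_n$, depending only on $\cG$ and on the excursions in $U_n$, such that $\Delta:=\sum_n\E[(X_n-\tilde X_n)^2\,|\,\cG]$ is $\eta$-small and $\lim_k\E\big[\sum_n\tilde X_n^4\big]=0$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmT}]
Let $v$ and $\tilde v$ be the conditional variances of $\sum_nX_n$ and $\sum_n\tilde X_n$ given $\cG$. We have $|\sqrt v-\sqrt{\tilde v}|\le\sqrt\Delta$. Replacing $X_n$ by $\tilde X_n$, and then using Lyapunov's bound for sums of independent variables, we get
\[
\Big|\E\big[e^{i\sum_n(X_n-\bar X_n)}\,\big|\,\cG\big]-e^{-v/2}\Big|\le2\sqrt\Delta+C\Big(\sum_n\E[\tilde X_n^2\,|\,\cG]\Big)^{1/2}\Big(\sum_n\E[\tilde X_n^4\,|\,\cG]\Big)^{1/2}.
\]
By (ii) and (iii) the last term is $\eta$-small. By (i) and (ii), so is $v-V(f)$. For bounded $\Phi$, we use \eqref{generate} to replace $\Phi$ by $\E[\Phi\,|\,\cG]$, and (i) to replace $X$ by $\sum_n(X_n-\bar X_n)$. This gives
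\[
\limsup_{k\to\infty}\Big|\E\big[\Phi\,(e^{iX}-e^{-V(f)/2})\big]\Big|\le C_\star\|\Phi\|_\infty\sqrt\eta .
\]
We let $\eta\to0$, and apply the result to $\xi f$ for $\xi\in\R$.
\end{proof}

The proof of Proposition \ref{propvar} rests on three lemmas. The first expresses conditional covariances through positive functions of the local times. The second identifies the limit of these functions. The third controls very thick points.

\subsection{Conditional correlations}

By \eqref{grid} we can work with the single square $U$ under $\Q^*$. In that setting $\E[\,\cdot\,|\,\cG]$ means integration over the excursions in $U$. The $i$-th excursion goes from $z_i\in\partial U'$ to $z_i'\in\partial U\cup\{\dagger\}$, and we write $\E_i$ for the expectation with respect to it.

Let $G_U(y,y')=K(y-y')-\fg(y,y')$ be $\pi$ times the Green function of the killed motion in $U$. Thus $\fg(y,y')$ is the expectation, starting from $y$, of $K(\cdot-y')$ at the exit point, on the event that the exit occurs before $\zeta$. Let $H(y,z')$ be the density of the exit point for $z'\in\partial U$, and let $H(y,\dagger)$ be the probability of being killed in $U$. We set
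\[
v_i(y):=G_U(z_i,y),\qquad v_i'(y):=\frac{H(y,z_i')}{H(z_i,z_i')} .
\]
Harnack's inequality and interior gradient estimates give, on the $\eta\delta/2$-neighborhood of $U''$,
\begin{equation}\label{harnack}
v_i\asymp v_i'\asymp1,\qquad\fg=\log(1/\delta)+O(1),\qquad|\nabla v_i|+|\nabla v_i'|+|\nabla\fg|\le C/\delta .
\end{equation}
For $z_i'=\dagger$ one uses $H(y,\dagger)=\frac1{2\pi}\int_UG_U(y,y')\dd y'\asymp\delta^2$, whose gradient is $O(\delta)$.

Take two circles in this neighborhood, and let $\mathsf G$ be the operator with kernel $G_U$ on $L^2(\sigma_1)\oplus L^2(\sigma_2)$. For one excursion, Kac's formula reads
\begin{equation}\label{kac2}
\phi_i:=\E_i\big[e^{\beta_1\ell_1+\beta_2\ell_2}\big]=1+\big\langle v_i,(\bb^{-1}-\mathsf G)^{-1}v_i'\big\rangle .
\end{equation}
Its analogue for two points $x\ne y$ of $U''$ is
\[
\psi_i:=1+\binom{v_i(x)}{v_i(y)}^{T}\bigg(\begin{pmatrix}1/\lambda&0\\0&1/\mu\end{pmatrix}-G^\circ\bigg)^{-1}\binom{v_i'(x)}{v_i'(y)},\qquad
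G^\circ:=\begin{pmatrix}-\fg(x,x)&G_U(x,y)\\G_U(x,y)&-\fg(y,y)\end{pmatrix}.
\]
Let $\Pi_{l,m}(x,y)$ be the coefficient of $\lambda^l\mu^m$ in $\prod_i\psi_i$. The coefficient $\Pi_{l,0}$ depends only on $x$.

\begin{lemma}\label{compare}
Let $d=|x-y|$, and consider one of the following two situations:
\begin{itemize}
\item[(a)] $\rho<d$, $\kappa:=\rho/d$, $\ell_1:=\ell_{x,\rho}$ and $\ell_2:=\ell_{y,\rho}$;
\item[(b)] $\rho:=d$, $\kappa:=d/\delta$ and $\ell_1=\ell_2:=\ell_{x,d}$.
\end{itemize}
Set $h:=h_\rho$ and assume that $h^7\kappa\le1$. Then for all $l,m\ge1$
\begin{align*}
\Q^*\Big[\big|\Pi_{l,m}(x,y)-\E[\Lambda_l(\ell_1,h)\Lambda_m(\ell_2,h)\,|\,\cG]\big|\Big]&\le C(h+1)^{l+m+6}\kappa,\\
\Q^*\Big[\big(\Pi_{l,0}(x)-\E[\Lambda_l(\ell_1,h)\,|\,\cG]\big)^2\Big]^{1/2}&\le C(h+1)^{l+6}\kappa .
\end{align*}
\end{lemma}

\begin{proof}
Note that $h\ge k/2$ is large. Let $|\lambda|,|\mu|\le1/(h+1)$, and set $\beta_1:=\lambda/(1+\lambda h)$ and $\beta_2:=\mu/(1+\mu h)$. Then $|\beta_j|\le1$ and $\mathrm{Re}\,\beta_j\le\beta_0:=1/(2h+1)$.

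We have $0\le\mathsf G\le\mathsf K\le2h$. So \eqref{kac2} extends analytically to $\mathrm{Re}\,\beta_j\le\beta_0$, and the real part of $1-\mathsf G^{1/2}\bb\mathsf G^{1/2}$ is at least $1/(2h+1)$. Hence
\[
(\bb^{-1}-\mathsf G)^{-1}=\bb+\bb\mathsf G^{1/2}\big(1-\mathsf G^{1/2}\bb\mathsf G^{1/2}\big)^{-1}\mathsf G^{1/2}\bb
\]
has norm at most $Ch^2$.

We claim that $\mathsf G$ is within $C\kappa$ in norm of an operator $\mathsf G^0$ which preserves the two-dimensional space of functions that are constant on each summand, and acts on it as the matrix $G^\circ+h$.
\begin{itemize}
\item In case (a), replace $\fg$ by $\fg(x,x)$ and $\fg(y,y)$ in the two diagonal blocks, and the off-diagonal kernel by the constant $G_U(x,y)$. By \eqref{harnack} the error is $O(\kappa)$.
\item In case (b), replace $\fg$ by $\fg(x,x)$ in the four blocks. Each block then acts on constants as $h-\fg(x,x)$. Every entry of $G^\circ+h$ is within $C\kappa$ of this number, because $h=I_0(d)K_0(d)$, and we correct by these differences.
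\end{itemize}
Similarly, $v_i$ is within $C\kappa$ of the function equal to $v_i(x)$ on the first summand and $v_i(y)$ on the second, and the same holds for $v_i'$. Since $1/\beta_1-h=1/\lambda$ and $1/\beta_2-h=1/\mu$, these replacements turn $\phi_i$ into $\psi_i$. As $h^2\kappa$ is small, the resolvent identity shows that $\psi_i$ is holomorphic on our bidisc, and that $|\psi_i-\phi_i|\le Ch^4\kappa$.

Let $L:=\ell_1+\ell_2$, or $L:=\ell_1$ if $\mu=0$. By \eqref{harnack} we have $\E_i[L]\ge c$. Thus for some $t=Ch^4\kappa$
\[
|\phi_i|\le\E_i[e^{\beta_0L}],\qquad|\psi_i-\phi_i|\le\E_i[e^{(\beta_0+t)L}]-\E_i[e^{\beta_0L}].
\]
Expanding the product over $i$, we obtain
\[
\Big|\prod_i\psi_i-\E[e^{\beta_1\ell_1+\beta_2\ell_2}\,|\,\cG]\Big|\le\E\big[e^{(\beta_0+t)L}-e^{\beta_0L}\,\big|\,\cG\big]\le t\,\E\big[Le^{(\beta_0+t)L}\,\big|\,\cG\big].
\]
Our assumption on $\kappa$ gives $1-2(\beta_0+t)h\ge1/(4h)$. By \eqref{onepoint},
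\[
\Q\big[\ell_1e^{2(\beta_0+t)\ell_1}\big]\le Ch^2,\qquad\Q\big[\ell_1^2e^{2(\beta_0+t)\ell_1}\big]\le Ch^4 .
\]
By convexity, the right-hand side of the previous display is thus at most $Cth^2$ in $L^1(\Q^*)$, and also in $L^2(\Q^*)$ when $\mu=0$. We conclude with \eqref{genfun} and Cauchy's formula.
\end{proof}

We set
\[
\Pi(x):=\sum_jf_j\frac{\Pi_{k+j,0}(x)}{s_{k+j}},\qquad\Pi(x,y):=\sum_{i,j}f_if_j\frac{\Pi_{k+i,k+j}(x,y)}{s_{k+i}s_{k+j}} .
\]
Apply case (a) with $\rho=dg^{-8}$, where $g=K_0(d)\ge k/2$. Then $h+1\le g+9\log g$, so that $(h+1)^{2k}\le g^{2k+36}$. With \eqref{normT}, and choosing $d=\delta/4$ for the second bound, we get
\begin{equation}\label{roughPi}
\Q^*[|\Pi(x,y)|]\le Cs_k^{-2}K(x-y)^{2k+C},\qquad\Q^*[\Pi(x)^2]\le Cs_k^{-2}K_0(\delta/4)^{2k+C}.
\end{equation}
Now fix $k$ and let $\rho\to0$ in case (a). The error is $O(\sqrt\rho\,h_\rho^{C(k)})$ for the pairs with $d\ge\sqrt\rho$. The other pairs are negligible by \eqref{normT} and \eqref{roughPi}. Since $X^\rho(F)\to X(F)$ in $L^2(\Q)$, we obtain for Borel sets $F,F'\subset U''$
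\begin{equation}\label{condmoments}
\E[X(F)\,|\,\cG]=\int_F\Pi(x)\,\dd x,\qquad\E[X(F)X(F')\,|\,\cG]=\int_F\int_{F'}\Pi(x,y)\,\dd y\,\dd x .
\end{equation}
Finally we claim that
\begin{equation}\label{fusion}
\int_{U''}\int_{U''}\Q^*\Big[\big|\Pi(x,y)-\ind_{\cD}(|x-y|)\,\E[X^{|x-y|}(x)^2\,|\,\cG]\big|\Big]\dd y\,\dd x=o(\delta^2).
\end{equation}
For $|x-y|\notin\cD$ this follows from \eqref{roughPi} and \eqref{tails}. For $|x-y|\in\cD$ we use case (b). There $\kappa\le\exp(-k^{9/10}/2)$, while the integral of $s_k^{-2}(h+1)^{2k+C}$ with respect to $y$ is at most $Ck^C$.

\subsection{The law of large numbers}

In view of \eqref{fusion} we introduce the nonnegative field
\[
\Theta(x):=\int_{\cD}X^\rho(x)^2\,2\pi\rho\,\dd\rho .
\]
By \eqref{lag1}, for $h=h_\rho=k+O(k^{3/5})$,
\begin{equation}\label{defp}
X^\rho(x)=\frac{h^k}{s_k}\,p_\rho(u_{x,\rho}),\qquad p_\rho:=\sum_jf_j\frac{h^js_k}{s_{k+j}}\,(P_{k+j}+P_{k+j-1}).
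\end{equation}
The ratios $h^js_k/s_{k+j}$ tend to $1$. In particular $p_\rho(u)^2\le Ce^u$ and $\int p_\rho^2e^{-u}\dd u\le C_\star$. We have
\begin{equation}\label{Theta}
\Theta(x)=\int_{\cD}h_\rho\,p_\rho(u_{x,\rho})^2\,\nu(\dd\rho),\qquad\nu(\dd\rho):=s_k^{-2}h_\rho^{2k-1}\,2\pi\rho\,\dd\rho,
\end{equation}
and $\nu(\cD)\to1$ by \eqref{defs} and \eqref{tails}.

Let $\mathfrak m$ be the image of $\pi^{-1}|(1+e^{i\theta})f(e^{i\theta})|^2\dd\theta$, on $[0,\pi]$, under $\theta\mapsto2+2\cos\theta$. It has a bounded density on $[0,3]$, and $V(f)=\int_0^2\cM_a\,\mathfrak m(\dd a)$.

\begin{lemma}\label{lln}
The following hold when $k\to\infty$, uniformly in $\rho\in\cD$ and with $h=h_\rho$.
\begin{itemize}
\item[(i)] The measure $hp_\rho(ah)^2e^{-ah}\dd a$ converges weakly to $\mathfrak m$.
\item[(ii)] If $\chi$ is Lipschitz with compact support in $(0,2)$, then
\[
h\int_{\R^2}\chi(u_{x,\rho}/h)\,p_\rho(u_{x,\rho})^2\,\dd x\longrightarrow\int\chi(a)\cM_a\,\mathfrak m(\dd a)\quad\text{in } L^1 .
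\]
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to consider a sequence $\rho_k\in\cD$. By \eqref{lag2} and orthonormality, for fixed $i,j,l$,
\[
\int_0^\infty(u/h)^lP_{k+i}(u)P_{k+j}(u)e^{-u}\dd u\longrightarrow\frac1\pi\int_0^\pi(2+2\cos\theta)^l\cos((i-j)\theta)\,\dd\theta .
\]
Hence the moments of the measure in (i) converge to those of $\mathfrak m$, which is compactly supported.

For (ii), set $\psi(u):=h\chi(u/h)p_\rho(u)^2e^{-u}$. By \eqref{lag2} and \eqref{lag3}, both $\psi$ and $\psi'$ are bounded uniformly in $k$. By Fubini's theorem and \eqref{defMr}, the left-hand side in (ii) equals
\[
\int_0^\infty(\psi e^u)'\,\big|\{x:u_{x,\rho}\ge u\}\big|\,\dd u=\int_0^2(\psi+\psi')(ah)\,\cM_a^\rho\,\dd a .
\]
By Theorem \ref{thmJego} we can replace $\cM_a^\rho$ by $\cM_a$, with an error that vanishes in $L^1$. The bounded functions $a\mapsto\psi(ah)$ converge weakly to the density of $\chi\mathfrak m$, by (i). The bounded functions $\psi'(ah)=h^{-1}\partial_a[\psi(ah)]$ converge weakly to zero. As $a\mapsto\cM_a$ is almost surely integrable, the integral converges almost surely, and in $L^1$ by domination.
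\end{proof}

We now fix a Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $[\eta,2-3\eta]$ and supported in $[\eta/2,2-2\eta]$. We write $\Theta=\Theta_1+\Theta_2+\Theta_3$ by inserting in \eqref{Theta} the respective weights
\[
\chi(a),\qquad(1-\chi(a))\ind_{\{a\le2+\eta\}},\qquad\ind_{\{a>2+\eta\}},\qquad\text{where } a=u_{x,\rho}/h_\rho .
\]
Lemma \ref{lln} and \eqref{onepoint} give
\begin{equation}\label{Thetas}
\Q[\Theta(0)]\le C_\star,\qquad\limsup_k\Q[\Theta_2(0)]\le C_\star\eta,\qquad\int_{\R^2}\Theta_1\to V_\chi:=\int\chi\,\cM_a\,\mathfrak m(\dd a)\ \text{ in } L^1 .
\end{equation}

\subsection{The very thick points}

The information that $\cG$ carries on the local time at $x\in U''$ is summarized by
\[
W(x):=\sum_iv_i(x)v_i'(x).
\]
We divide $U''$, and each $U_n''$, into $k^2$ congruent squares, which we call \textit{cells}. By \eqref{harnack}, $\max W\le(1+C/k)\min W$ on each cell. A cell is \textit{low} if $\max W\le(2-\eta)k^2$, and \textit{high} otherwise.

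\begin{lemma}\label{thick}
For every fixed $b\in\R$, uniformly in $x\in U''$, in $h_\rho=k+O(k^{3/5})$ and in the endpoints of the excursions,
\begin{equation}\label{laplace}
\log\E[e^{bu_{x,\rho}}\,|\,\cG]=(b+o(1))\,W(x)/k .
\end{equation}
For every $b\in(0,1)$ there is a constant $C_b$ such that
\begin{equation}\label{expW}
\Q^*\big[e^{bW(x)/k}\ind_{\{W(x)>0\}}\big]\le C_b .
\end{equation}
Moreover, if $F_n^{\rm high}$ denotes the union of the high cells of $U''_n$, then
\begin{equation}\label{negligible}
\sum_n\E\Big[\int_{U''_n}\Theta_3+\int_{F_n^{\rm high}}\Theta_1\ \Big|\ \cG\Big]\longrightarrow0\quad\text{in probability}.
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{kac2} for a single circle, with $\beta=b/h_\rho$. The kernel of $\mathsf G$ is positive, and its row sums are $h_\rho-\log(1/\delta)+O(1)=o(k)$. Thus $\|\beta\mathsf G\|=o(1)$, and $\phi_i=1+(b+o(1))v_i(x)v_i'(x)/k$. This gives \eqref{laplace}.

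For $b<b'<1$, the left-hand side of \eqref{expW} is then at most
\[
\Q[e^{b'u_{x,r}}-1]+\Q(\text{the path meets } U).
\]
The first term is bounded by \eqref{onepoint}, and the second by $\E[|S_1|]$.

By \eqref{grid} and \eqref{expW}, the expected number of cells with $\max W>(2+\eta/2)k^2$ is at most $C_be^{(2-b(2+\eta/2)+o(1))k}$. This tends to zero if $b$ is close to $1$, so we may assume that there is no such cell. Let $\rho\in\cD$, $u=u_{x,\rho}$, $h=h_\rho$ and $b=8/\eta$. By \eqref{laplace},
\[
\E[e^u\ind_{\{u>(2+\eta)h\}}\,|\,\cG]\le\exp\big(-b(2+\eta)h+(b+1+o(1))W(x)/k\big)\le e^{-k}.
\]
If $x$ is in a high cell, then $W(x)\ge(2-\eta-o(1))k^2$ and
\[
\E[e^u\ind_{\{u\le(2-2\eta)h\}}\,|\,\cG]\le\exp\big((b+1)(2-2\eta)h-(b+o(1))W(x)/k\big)\le e^{-k}.
\]
Since $p_\rho(u)^2\le Ce^u$, the sum in \eqref{negligible} is at most $Cke^{-k}$ times the total area of the squares visited by the path. This area is at most $|S_1|$.
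\end{proof}

\subsection{Proof of Proposition \ref{propvar}}

\subsubsection*{Step 1: Centering}
We first discard the square $U_{n_0}$. By \eqref{defp} and the remark before \eqref{onepoint}, $\E[X^r(x)^2]\le Ch_r^{2k}s_k^{-2}=e^{2k+o(k)}$ for every $x$. Hence $\E[X^r(U''_{n_0})^2]\le\delta^4e^{2k+o(k)}\to0$. By \eqref{regerror} and \eqref{grid} it follows that $\E[X_{n_0}^2]\to0$.

Let $Y$ be the sum of all the $X_n$, including $X_{n_0}$. By \eqref{covF}, the covariance kernel of $X$ is
\[
\Gamma(z):=\sum_{i,j}f_if_j\frac{\Gamma_{k+i,k+j}(K(z))}{s_{k+i}s_{k+j}},\qquad\text{and}\qquad\int|\Gamma|\le C_\star .
\]
If $F$ is a $\delta\mathbb Z^2$-periodic set, averaging over $Z$ as in \eqref{grid} gives, first for the regularized fields and then in the limit,
\[
\E[X(F+Z)^2]=\frac{2\pi}{\delta^2}\int_{F\cap U}\int_F\Gamma(x-y)\,\dd y\,\dd x .
\]
The complement of the squares $U''_n$ has density at most $8\eta$, so that $\E[(X-Y)^2]\le C_\star\eta$. Distinct squares $U''_n$ are at distance at least $4\eta\delta$. Hence by \eqref{tails}
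\[
\Big|\E[Y^2]-\sum_{n\in\mathbb Z^2}\E[X_n^2]\Big|\le2\pi\int_{|z|\ge4\eta\delta}|\Gamma(z)|\,\dd z\longrightarrow0 .
\]
Next, \eqref{grid}, \eqref{condmoments}, \eqref{roughPi} and \eqref{tails} give
\[
\E\Big[\sum_n\bar X_n^2\Big]\le C\delta^2s_k^{-2}K_0(\delta/4)^{2k+C}\longrightarrow0 .
\]
By conditional independence,
\[
\E\big[\E[Y\,|\,\cG]^2\big]=\E[Y^2]-\sum_{n\in\mathbb Z^2}\E[X_n^2]+\sum_{n\in\mathbb Z^2}\E[\bar X_n^2],
\]
and we have shown that the right-hand side tends to zero. This proves (i).

\subsubsection*{Step 2: The conditional variance}
Let $F_n$ be a $\cG$-measurable union of cells of $U_n''$. By \eqref{condmoments}, \eqref{fusion} and \eqref{grid},
\begin{equation}\label{upper}
\sum_n\E[X(F_n)^2\,|\,\cG]\le\sum_n\E\Big[\int_{F_n}\Theta\ \Big|\ \cG\Big]+o(1),
\end{equation}
where $o(1)$ tends to zero in $L^1$. When $F_n=U''_n$ there is equality in \eqref{upper}. Indeed, the only loss comes from the points $x$ within distance $\max\cD=o(\delta)$ of $\partial U''_n$, and their contribution has a vanishing mean by \eqref{Thetas}.

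We split $\Theta$ into its three parts. The contribution of $\Theta_3$ vanishes by \eqref{negligible}, and that of $\Theta_2$ is $\eta$-small by \eqref{Thetas}. For $\Theta_1$ we extend the integral to $\R^2$. The gaps between the squares add a term with mean at most $C_\star\eta$, and $U_{n_0}$ adds a term with mean $O(k\delta^2)$. By \eqref{Thetas} and \eqref{generate}, $\E[\int_{\R^2}\Theta_1\,|\,\cG]$ converges to $V_\chi$ in $L^1$. Since $\E[|V(f)-V_\chi|]\le C_\star\eta$, this proves (ii).

\subsubsection*{Step 3: Truncation and fourth moment}
Let $F_n^{\rm low}$ be the union of the low cells of $U_n''$, and set $\tilde X_n:=X^r(F_n^{\rm low})$. Then
\[
X_n-\tilde X_n=X(F_n^{\rm high})+(X-X^r)(F_n^{\rm low}).
\]
By \eqref{upper}, \eqref{negligible} and \eqref{Thetas}, the sum $\sum_n\E[X(F_n^{\rm high})^2\,|\,\cG]$ is $\eta$-small. For the second term we apply the Cauchy--Schwarz inequality to the sum over the cells, and then \eqref{regerror} to each cell. This gives
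\[
\E\Big[\sum_n(X-X^r)(F_n^{\rm low})^2\Big]\le Ck^2\exp(-ck^{1/5}).
\]
Hence $\Delta$ is $\eta$-small.

By \eqref{defp} we have $X^r(x)^4\le e^{4k+o(k)}e^{2u_{x,r}}\ind_{\{W(x)>0\}}$. We use in turn \eqref{grid} with Jensen's inequality, then \eqref{laplace} and \eqref{expW}. For $b\in(0,1)$,
\begin{align*}
\E\Big[\sum_n\tilde X_n^4\Big]&\le2\pi\delta^6\sup_{x\in U''}\Q^*\big[X^r(x)^4\ind_{\{W(x)\le(2-\eta)k^2\}}\big]\\
&\le e^{-2k+o(k)}\sup_{x\in U''}\Q^*\big[e^{(2+o(1))W(x)/k}\ind_{\{0<W(x)\le(2-\eta)k^2\}}\big]\\
&\le C_b\,e^{(-2+(2-b)(2-\eta)+o(1))k}.
\end{align*}
This tends to zero if $b$ is close to $1$, which proves (iii).\qed

\section{Proof of Theorems \ref{thmCLT} and \ref{thmBorel}}\label{secend}

\subsection{Proof of Theorem \ref{thmCLT}}

The idea is that an average of consecutive remainders is much smaller than each of them. We write $h=h_\gep$, $R_n=R_n(\gep)$ and $k=N+1$. Fix $J\ge1$ and let $f_j:=(-1)^j(1-j/J)$ for $0\le j\le J$. By \eqref{defR},
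\[
R_N=(-1)^N\sum_{j=0}^{J}f_j\frac{T_{k+j}}{h^{k+j}}+\frac1J\sum_{j=1}^JR_{N+j}.
\]
By \eqref{orthogonal}, the last term has second moment $2\pi\tau_N^2(J^{-1}+o(1))$. By \eqref{deftau} we have $s_{k+j}/h^{k+j}\sim\tau_N$. So the first term, divided by $\tau_N$, converges stably to $\sqrt{V(f)}\,\cN$ by Theorem \ref{thmT}. The sign plays no role because the limit is symmetric.

Now
\[
(1+z)f(z)=1-\frac1J\sum_{j=1}^J(-z)^j
\]
converges to $1$ in $L^2$ of the unit circle when $J\to\infty$. As $\E[\cM_a]=2\pi$, it follows that $V(f)$ converges in $L^1$ to
\[
V_R:=\frac1\pi\int_{\pi/2}^\pi\cM_{2+2\cos\theta}\,\dd\theta=\frac1\pi\int_0^2\frac{\cM_a}{\sqrt{a(4-a)}}\,\dd a .
\]
Letting $\gep\to0$ and then $J\to\infty$, we get $R_N/\tau_N\Rightarrow\sqrt{V_R}\,\cN$. The theorem follows since $\tau_N^2\sim2\pi^{3/2}\gep^2|\log\gep|^{-1/2}$.\qed

\subsection{Proof of Theorem \ref{thmBorel}}

\subsubsection*{The singularities}
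Let $b_k:=T_k/(k-1)!$. By \eqref{defs} we have $\|b_k\|_2\le Ck^{1/4}$. By the Borel--Cantelli lemma, $b_k=O(k)$ almost surely. So $\cB$ is holomorphic in the unit disc and has a boundary value in the sense of distributions.

Fix an open interval $\mathcal I\subset(\pi/2,\pi)$. Choose a smooth, real, even, nonzero function $f(e^{i\theta})=\sum_{j\in\mathbb Z}f_je^{ij\theta}$ with support in $\{|\theta|\in\mathcal I\}$. The $f_j$ are real and decay faster than any power. The variable
\[
Y_k:=\sum_{j>-k}f_jb_{k+j}
\]
is the Fourier coefficient of index $k-1$ of the product of $f$ with the boundary value of $\cB$.

Suppose that $\cB$ extends analytically across the arc $\{e^{i\theta}:\theta\in\mathcal I\}$. Its coefficients are real, so it also extends across the conjugate arc. The product is then a smooth function, and $Y_k\to0$.

On the other hand, Theorem \ref{thmT} applies to the sum restricted to $|j|\le J$, after a shift of the index. The other terms have an $L^2$ norm at most $Ck^{1/4}\sum_{|j|>J}|jf_j|$. Letting $J\to\infty$, we get
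\[
\frac{(k-1)!}{s_k}\,Y_k\Rightarrow\sqrt{V(f)}\,\cN .
\]
By Theorem \ref{thmJego} and Fubini's theorem, $V(f)>0$ almost surely. Since $s_k/(k-1)!\to\infty$, we obtain that $|Y_k|\to\infty$ in probability. So the probability that $\cB$ extends across the arc is zero.

We apply this to all intervals with rational endpoints. The set of singular points is closed and invariant under conjugation, which proves (i).

\subsubsection*{The values on $(0,1)$}
Let $\cB^r$ be defined as $\cB$, with $T_k^r$ in place of $T_k$. By \eqref{covT} we have $\|T_k^r\|_2\le C(k+1)!$. So $\cB^r(a)\to\cB(a)$ in $L^2$, locally uniformly in $a\in(0,1)$. From \eqref{genfun},
\[
\partial_v\sum_{k\ge1}\frac{a^{k-1}}{(k-1)!}\Lambda_k(v,h)=e^{-ah}I_0(2\sqrt{av}).
\]
Hence, with $h=h_r$,
\[
\cB^r(a)=\int_0^\infty\pi_r(a,a')\,\cM_{a'}^r\,\dd a',\qquad\pi_r(a,a'):=he^{-(a+a')h}I_0(2h\sqrt{aa'}).
\]
The kernel $\pi_r$ is symmetric, has unit mass, and concentrates on the diagonal when $r\to0$. For $w\in C_c((0,1))$, the function $\int w(a)\pi_r(a,\cdot)\dd a$ therefore converges to $w$ in $L^1(\R_+)$. Since $\E[\cM^r_{a'}]=2\pi$, Theorem \ref{thmJego} gives $\int w(a)\cB(a)\dd a=\int w(a)\cM_a\dd a$ almost surely. A countable dense family of functions $w$ yields (ii).\qed

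\appendix

\section{Proofs of the auxiliary results}\label{app}

\subsection{Proof of Lemma \ref{twocircles}}\label{apptwo}

We write $h=h_r$ and $h'=h_{r'}\ge h$. Take $|\lambda|<1/h$ and $|\mu|<1/h'$, and let $1/\beta_1=1/\lambda+h$ and $1/\beta_2=1/\mu+h'$. By \eqref{kac}, for small $\lambda$ and $\mu$,
\begin{equation}\label{start}
\Xi(\lambda,\mu)+\lambda+\mu=\big\langle1,(\bb^{-1}-\mathsf D-\mathsf O)^{-1}1\big\rangle,
\end{equation}
where $\mathsf D$ and $\mathsf O$ are the diagonal and off-diagonal blocks of $\mathsf K$. Let $p$ be the projection on the functions which are constant on each circle, and let $p^\perp:=1-p$. We are going to eliminate the range of $p^\perp$.

By the addition theorem for Bessel functions, $\mathsf D$ is diagonal in the Fourier basis. On the first circle its eigenvalues are $\kappa_n:=I_n(r)K_n(r)$, with $\kappa_0=h$. For $n\ge1$ the Wronskian identity gives
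\[
\frac1{\kappa_n}=2n+r\frac{I_{n+1}(r)}{I_n(r)}+r\frac{K_{n-1}(r)}{K_n(r)}\in[2n,2n+2].
\]
The same holds on the second circle. This has two consequences.
\begin{itemize}
\item On the range of $p^\perp$ we have $\|\mathsf D^{-1/2}\varphi\|\le2\|\partial_\theta\varphi\|$, where $\theta$ is the angle.
\item On that range, $\mathsf S:=\mathsf D(\bb^{-1}-\mathsf D)^{-1}$ is a contraction, because $|1/\beta_1-\kappa_n|\ge|1/\lambda|-(h-\kappa_n)\ge\kappa_n$, and likewise for $\beta_2$.
\end{itemize}

If $C_0$ is large, the kernel $K(y_1-y_2)$ with $y_1,y_2$ on the two circles satisfies
\[
|\partial_{\theta_1}K|\le Cr\varpi,\qquad|\partial_{\theta_2}K|\le Cr'\varpi,\qquad|\partial_{\theta_1}\partial_{\theta_2}K|\le Crr'\varpi^2 .
\]
Set $\mathsf L:=\mathsf D^{-1/2}p^\perp\mathsf Op^\perp\mathsf D^{-1/2}$ and $\mathsf b:=\mathsf D^{-1/2}p^\perp\mathsf Op$. Write $\mathsf b=\mathsf b_1+\mathsf b_2$, where $\mathsf b_j$ takes values in $L^2(\sigma_j)$. Then
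\[
\|\mathsf b_1\|\le Cr\varpi,\qquad\|\mathsf b_2\|\le Cr'\varpi,\qquad\|\mathsf L\|\le Crr'\varpi^2 .
\]
By the addition theorem again, the off-diagonal entries of $p\mathsf Op$ equal $I_0(r)I_0(r')g$. Schur's complement formula turns the right-hand side of \eqref{start} into $\ind^T(A-E)^{-1}\ind$, where
\[
E:=(I_0(r)I_0(r')-1)\,g\begin{pmatrix}0&1\\1&0\end{pmatrix}+\mathsf b^*\mathsf S(1-\mathsf L\mathsf S)^{-1}\mathsf b .
\]

We have $g\le C\varpi^2$ and $r\varpi\le1/C_0$. We choose $C_0$ large and then $r_0$ small, so that
\[
\|\mathsf L\|\le1/2,\qquad\|E\|\le Cr^2\varpi^2\le1/2,\qquad g\le h-1 .
\]
Then $\|A^{-1}\|\le1/(h-g)\le1$ and $\|(A-E)^{-1}\|\le2$. The identity $\Xi+\lambda+\mu=\ind^T(A-E)^{-1}\ind$ thus extends analytically to the open bidisc, and by continuity to $\mathbb D_r\times\mathbb D_{r'}$. Since $A$ is symmetric,
\[
\Xi-\Xi_0=(A^{-1}\ind)^T\big(E+E(A-E)^{-1}E\big)(A^{-1}\ind),
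\]
which gives (i).

For (ii), we define $\Xi_*:=\ind^T(A-E_*)^{-1}\ind-\lambda-\mu$, with
\[
E_*:=(I_0(r)-1)\,g\begin{pmatrix}0&1\\1&0\end{pmatrix}+\lim_{r'\to0}\mathsf b_1^*\mathsf S\mathsf b_1 .
\]
The operator $\mathsf b_1$ depends on $r'$ only through a factor $I_0(r')$, and $\mathsf b_1^*\mathsf S\mathsf b_1$ involves $\mathsf S$ only on the first circle. So $E_*$ depends neither on $\mu$ nor on $r'$. It satisfies the same bound as $E$, and the computation above applies to $\Xi_*$ for all $|\mu|\le1/h$. Finally $\|E-E_*\|\le Cr'\varpi$, which gives the bound on $\Xi-\Xi_*$.\qed

\subsection{Proof of Theorem \ref{thmJego}}\label{appJego}

Let $D_R$ be the disc of radius $R$ centered at the origin, and let $\tau_R$ be its exit time for the motion without killing. Let $\ell^R_{x,r}$ be the local time up to $\tau_R$, and $\gamma:=\sqrt{2a}$. We use the following results from \cite[Theorems 1.1 and 1.2, Corollaries 1.1 and 1.4]{Jego}. The measures
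\[
\nu_r(F\times T):=|\log r|\,r^{-a}\,\Big|\Big\{x\in F:\sqrt{2\ell^R_{x,r}}-\gamma|\log r|\in T\Big\}\Big|
\]
converge in probability, vaguely on $D_R\times(-\infty,+\infty]$, to $(2\pi)^{-1/2}\mu^\gamma(\dd x)e^{-\gamma t}\dd t$. The mean of $\mu^\gamma$ is absolutely continuous, and $\mu^\gamma(D_R)>0$ almost surely. Finally, $\nu_r(D_R\times[0,\infty))$ converges in $L^1$.

Let $\cM^r_a(F)$ be defined as in \eqref{defMr} with $x$ restricted to $F$, and let $\cM_a^{r,R}(F)$ be the same quantity for $\ell^R$. Recall that $h_r=|\log r|+\log r_*+o(1)$ and $r_*>1$. By the results above, for a closed square $F\subset D_R$, $\cM_a^{r,R}(F)$ converges in probability to a constant multiple of $\mu^\gamma(F)$. Moreover $\cM_a^{r,R}(D_{R-1})$ is uniformly integrable.

\subsubsection*{Convergence in probability}
Fix $R$ and a small $\eta>0$. Let $F$ be a square of the grid of mesh $\eta$ which meets $D_{R+1}$, and let $F^+$ be its closed $\eta$-neighborhood. Suppose that $\zeta<\tau_R$ and $B_\zeta\notin F^+$. Given the killed path, the motion after time $\zeta$ then leaves $D_{R+2}$ without touching $F^+$ with positive probability. When this happens, $\cM_a^r(F)=\cM_a^{r,R+2}(F)$ for all $r<\eta$. Hence $\cM_a^r(F)$ converges in probability on $\{\zeta<\tau_R,\ B_\zeta\notin F^+\}$.

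The remaining squares lie within distance $3\eta$ of $B_\zeta$. By time reversal, their total contribution has mean at most
\[
\E[\cM_a^r(D_{3\eta})]=\int_{D_{3\eta}}\E[\ell_{x,r}]\,\dd x\le\int_{D_{4\eta}}K .
\]
Letting $\eta\to0$ and $R\to\infty$ shows that $\cM_a^r$ converges in probability.

\subsubsection*{Uniform integrability and positivity}
On $\{\zeta<\tau_R\}$ we have $\cM_a^r\le\cM_a^{r,R+2}(D_{R+1})$, which is uniformly integrable. To control the complement, we apply Kac's formula to the motion killed also on $\partial D_R$. Let $\tilde h:=h_r-I_0(r)^2K_0(R)/I_0(R)$. We get
\[
\Q\big(\ell_{0,r}\ge v,\ \text{the path stays in } D_R\big)=\Big(1-\frac{I_0(r)}{I_0(R)}\Big)^2\,\frac{e^{-v/\tilde h}}{\tilde h}.
\]
Taking $v=ah_r^2$ and using \eqref{transport},
\[
\liminf_{r\to0}\E\big[\cM_a^r\ind_{\{\zeta<\tau_{2R}\}}\big]\ge2\pi\big(1-1/I_0(R)\big)^2e^{-aK_0(R)/I_0(R)} .
\]
The right-hand side tends to $2\pi=\E[\cM_a^r]$ when $R\to\infty$. So $\cM_a^r$ is uniformly integrable, and it converges in $L^1$.

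On $\{\tau_R<\zeta\}$ we have $\ell_{x,r}\ge\ell^R_{x,r}$, so that $\cM_a\ge c\,\mu^\gamma(D_R)>0$. The probability of this event tends to one when $R\to0$.\qed

\end{document}
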